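\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,enumitem,mathtools,microtype,cite}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2.7cm,right=2.7cm,top=2.4cm,bottom=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\fpl}{(-\Delta)_p^s\,}
\newcommand{\dist}{{\rm dist}}
\newenvironment{enumroman}{\begin{enumerate}[label=$(\roman*)$]}{\end{enumerate}}

\title[Fractional $p$-Laplacian with Neumann conditions]{Boundary regularity beyond $C^s$ for the fractional $p$-Laplacian with nonlocal Neumann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

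\begin{document}

\begin{abstract}
We study the $s$-fractional $p$-Laplacian in a bounded $C^1$ domain $\Omega\subset\R^N$, with nonlocal Neumann conditions and a reaction in $L^q(\Omega)$. For all $p>1$ and $0<s<1$ there is an exponent $\gamma>s$, independent of $N$, such that solutions are globally $\alpha$-H\"older continuous whenever $\alpha\le p'(s-N/pq)$ and $\alpha<\gamma$. Thus the optimal exponent is attained if $N/ps<q\le N/s$. If $q>N/s$, solutions are more regular than $C^s$, which is the limit for the Dirichlet problem, and their fractional normal derivative vanishes. For $s$ close to $1$ we obtain $\gamma=1$. The main step is a Liouville theorem in the half-space.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\noindent
This paper concerns the regularity up to the boundary of solutions to the Neumann problem
\beq\label{neu}
\begin{cases}
\fpl u = f & \text{in $\Omega$} \\
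\mathcal N_{s,p}\,u = 0 & \text{in $\R^N\setminus\overline\Omega$.}
\end{cases}
\eeq
Here $\Omega\subset\R^N$ is a bounded open set of class $C^1$, $0<s<1$ and $p>1$. With the notation $J(t)=|t|^{p-2}t$, the nonlocal Neumann operator is
\[\mathcal N_{s,p}\,u(x) = \int_\Omega\frac{J(u(x)-u(y))}{|x-y|^{N+ps}}\,dy.\]
The reaction $f\in L^q(\Omega)$ has zero mean, with $1\le q\le\infty$ and $q>N/ps$. The energy associated with \eqref{neu} is
\[\iint_{Q}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy, \qquad Q=(\R^N\times\R^N)\setminus(\Omega^c\times\Omega^c).\]
A (weak) solution is a measurable $u:\R^N\to\R$ of finite energy such that
\beq\label{wea}
\iint_Q\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+ps}}\,dx\,dy = \int_\Omega f\varphi\,dx
\eeq
for every bounded $\varphi$ of finite energy. It exists and is unique up to an additive constant (see Section \ref{sec5}).

\subsection{Background and motivations}\label{ss11}

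Two exponents govern the H\"older theory of the fractional $p$-Laplacian:
\beq\label{exp}
\alpha_q = p'\Big(s-\frac{N}{pq}\Big), \qquad \alpha^* = \min\{1,\,p's\}.
\eeq
We have $\alpha^*>s$, while $\alpha_q\le s$ exactly when $q\le N/s$. Following the first H\"older estimates of \cite{DCKP}, it was shown in \cite{BLS,GL} that local solutions belong to $C^\alpha_{\rm loc}$ for all $\alpha<\min\{1,\alpha_q\}$ (see \cite{X} for recent work on the sharp moduli of continuity). The exponent $\alpha_q$ is dictated by scaling, and the functions $|x|^\beta$ with $\beta$ slightly above $\alpha_q$ show that it cannot be exceeded for finite $q$.
\vskip2pt
\noindent
At the boundary, regularity depends on the exterior condition. Solutions of the Dirichlet problem behave like ${\rm d}_\Omega^s$, where ${\rm d}_\Omega$ is the distance from $\Omega^c$, so in general they are no better than $C^s$. For bounded reactions and $C^{1,1}$ domains, the $C^s$ estimate and the H\"older continuity of $u/{\rm d}_\Omega^s$ are due to Ros-Oton and Serra \cite{ROS} if $p=2$, and were proved in \cite{IMS,IMS1,IM} for $p\ne2$. Our starting point is the paper of Iannizzotto and Mosconi \cite{IM1} on unbounded reactions. They obtain $u\in C^\alpha(\overline\Omega)$ for all $\alpha<\alpha_q$ if $q\le N/s$, and $u\in C^s(\overline\Omega)$ with $u/{\rm d}_\Omega^s$ H\"older continuous if $q>N/s$. All these results use barriers modelled on the explicit half-space solution $(x_N)_+^s$.
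\vskip2pt
\noindent
Much less is known for the Neumann condition, which was introduced in \cite{DRV} for $p=2$ and extended to general $p$ in \cite{BMPS,MP}. The exterior values are now part of the unknown, and there is no explicit profile from which to build barriers. In the linear case, Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} proved H\"older continuity up to the boundary with a small exponent, and $C^{2s-1+\beta}$ regularity for some $\beta>0$ if $s>1/2$. Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} then found the optimal regularity in dimension one, which exceeds $C^s$, by classifying the solutions on the half-line. Both papers rely on linearity: the first eliminates the exterior values to obtain an effective kernel in $\Omega$, and the second uses the Mellin transform. For $p\neq2$ neither device is available, and we are not aware of any earlier boundary estimate for \eqref{neu} which reaches the exponent $s$.

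\subsection{Main results}\label{ss12}

We reduce the boundary regularity for \eqref{neu}, in any dimension, to a problem on the half-line. When $\Omega$ is a half-space and $f=0$, solutions are required to have locally finite energy and to satisfy \eqref{wea} for compactly supported $\varphi$ (see Section \ref{sec2}). Let $\mathcal A$ be the set of all $\alpha\in(0,\alpha^*)$ for which the problem with $N=1$, $\Omega=(0,\infty)$, $f=0$ has a nonconstant solution with $[u]_{C^\alpha(\R)}<\infty$, and set
\beq\label{gam}
\gamma = \gamma(p,s) = \inf\big(\mathcal A\cup\{\alpha^*\}\big).
\eeq

\begin{theorem}\label{hol}
{\rm (Global regularity)} Let $p>1$, $0<s<1$, and let $\Omega\subset\R^N$ be a bounded open set of class $C^1$. Let $f\in L^q(\Omega)$ have zero mean, with $1\le q\le\infty$, $q>N/ps$, and let $u$ solve \eqref{neu}. If $0<\alpha\le\alpha_q$ and $\alpha<\gamma$, then $u\in C^\alpha(\R^N)$ and
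\[[u]_{C^\alpha(\R^N)} \le C\|f\|_{L^q(\Omega)}^\frac{1}{p-1},\]
with $C>0$ depending on $N,p,s,\Omega,q$, and $\alpha$.
\end{theorem}

\noindent
The strength of Theorem \ref{hol} depends on the size of $\gamma$, which is estimated in our second result:

\begin{theorem}\label{lio}
{\rm (Liouville theorem)} Let $p>1$, $0<s<1$. Then:
\begin{enumroman}
\item\label{lio1} $\gamma>s$;
\item\label{lio2} in every dimension, a solution of \eqref{neu} in a half-space with $f=0$ is constant, provided $|u(x)|\le C(1+|x|)^\alpha$ for some $\alpha<\gamma$;
\item\label{lio3} there is $s_0\in(0,1)$, depending only on $p$, such that $\gamma=1$ if $s\ge s_0$.
\end{enumroman}
\end{theorem}

\noindent
Together, the two theorems give the following picture for all $p>1$ and $0<s<1$:
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] If $N/ps<q\le N/s$, then $u\in C^{\alpha_q}(\R^N)$. The optimal exponent is attained up to the boundary, with no loss.
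\item[$(b)$] If $q>N/s$, then $u\in C^{s+\beta}(\R^N)$ for some $\beta>0$. In particular, uniformly for $\bar x\in\partial\Omega$,
\[\lim_{x\to\bar x}\frac{u(x)-u(\bar x)}{|x-\bar x|^s} = 0.\]
So the exterior Neumann condition forces the fractional normal derivative to vanish on $\partial\Omega$.
\end{itemize}
If $s\ge s_0$, solutions belong to $C^\alpha(\R^N)$ for every $\alpha<1$ with $\alpha\le\alpha_q$. The proof uses only that $\partial\Omega$ is sufficiently flat at small scales, in the sense of \eqref{fla} below. It therefore applies also to Lipschitz domains with a small constant and to Reifenberg flat domains, with the required smallness depending on $N,p,s,q,\alpha$.
\vskip2pt
\noindent
We do not determine $\gamma$ in general. The linear theory suggests that $\gamma=\alpha^*$, but for $s<s_0$ we prove only $s<\gamma\le\alpha^*$, and the gain over $s$ is not explicit. The interval left open has length less than $1/p$. Lipschitz and higher regularity are not considered here.

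\subsection{Sketch of proof}\label{ss13}

We follow the blow-up strategy of Simon \cite{Si}, adapted to nonlocal equations by Serra \cite{Se} and used for the linear Neumann problem in \cite{AFR}. It leads to a globally $\alpha$-H\"older solution in a half-space, which we must show to be constant.
\vskip2pt
\noindent
The decisive case is $\alpha=s$. A sliding argument first shows that the solution depends only on the normal variable. We then compare $u$ with a localized translate of itself, as Savar\'e \cite{Sa} did for local problems and Borthagaray, Li and Nochetto \cite{BLN} did for the fractional Dirichlet problem. For the Neumann energy, such a translation removes the interactions between a thin boundary layer and the exterior. With $u(0)=0$, this gives the Rellich type bound
\[\int_{-\infty}^0\frac{|u(y)|^p}{|y|^{1+ps}}\,dy < \infty.\]
The integral is invariant under $u\mapsto R^{-s}u(R\,\cdot)$, so every blow-down of $u$ vanishes in the exterior. A Neumann solution which is constant in the exterior solves the equation on the whole line, and is therefore constant. Applying the Rellich bound once more, we find that $u$ is constant too. Compactness extends the conclusion to exponents slightly above $s$.
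\vskip2pt
\noindent
The sliding argument needs a strong comparison principle valid at boundary points. For $p>2$, our proof of this principle requires a H\"older exponent which is not too small, so we cannot start from a small exponent and improve it. Instead we regularize the kernel at a scale $\eps$ and measure regularity only above that scale. The resulting seminorms are finite a priori for every exponent, and we can work directly at $\alpha=s$. Smaller exponents are recovered afterwards. The proofs use neither barriers nor the De Giorgi--Nash--Moser theory.

\subsection{Structure of the paper and notations}\label{ss14}

Section \ref{sec2} introduces the regularized operators and proves a compactness lemma. In Section \ref{sec3} we deduce estimates, uniform in $\eps$, from a Liouville property. Theorem \ref{lio} is proved in Section \ref{sec4}, and Theorem \ref{hol} in Section \ref{sec5}.
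\vskip2pt
\noindent
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $U^c=\R^N\setminus U$. The increment of a function is $\delta u=\delta u(x,y)=u(x)-u(y)$. The letters $c,C$ stand for positive constants which may change from line to line.

\section{Preliminaries}\label{sec2}

\noindent
We shall use two elementary inequalities, with constants depending on $p$:
\begin{gather}
c(|a|+|b|)^{p-2}(a-b) \le J(a)-J(b) \le C(|a|+|b|)^{p-2}(a-b) \qquad (a>b), \label{el1}\\
J(a-b) \ge c\,a^{p-1}-C|b|^{p-1} \qquad (a\ge0,\ b\in\R). \label{el2}
\end{gather}
For $\eps\ge0$ and a nonempty open set $D\subseteq\R^N$ we set
\[|z|_\eps = (|z|^2+\eps^2)^\frac12, \qquad K_\eps(z) = |z|_\eps^{-N-ps}, \qquad d\mu = \chi_D(x,y)K_\eps(x-y)\,dx\,dy,\]
where $\chi_D(x,y)=0$ if $x,y\in D^c$ and $\chi_D(x,y)=1$ otherwise. The energy in a set $U$ is
\[E_\eps(u;U) = \iint_{U\times U}|\delta u|^p\,d\mu.\]
A measurable function $u:\R^N\to\R$ is {\em admissible} if it has finite energy in every ball and $|u(x)|\le C(1+|x|)^\alpha$ for some $\alpha<\alpha^*$. A {\em test function} is a bounded, compactly supported function of finite energy in $\R^N$. For such $u$ and $\varphi$ the integral
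\[\langle Lu,\varphi\rangle = \iint_{\R^N\times\R^N}J(\delta u)\,\delta\varphi\,d\mu\]
converges absolutely, since $\alpha(p-1)<ps$. We write $L=L_{D,\eps}$ when needed. If $\eps=0$, the equation $Lu=f$ in an open set $U$ means that $\langle Lu,\varphi\rangle=\int f\varphi\,dx$ for all test functions supported in $U$. We always take $f=0$ in $D^c$, so that the equation includes the Neumann condition.
\vskip2pt
\noindent
If $\eps>0$ or $x\notin\overline D$, we can also define
\beq\label{poi}
Lu(x) = 2\int_{\R^N}\chi_D(x,y)J(u(x)-u(y))K_\eps(x-y)\,dy.
\eeq
For $\eps>0$ we require $Lu=f$ to hold at {\em every} point of $U$, which implies the weak formulation. The right hand side of \eqref{poi} is an increasing homeomorphism of $\R$ as a function of the value $u(x)$. Hence a function solving the equation a.e.\ solves it everywhere after a change on a null set. For $\eps=0$, a continuous solution satisfies $Lu(x)=0$ at every $x\in U\setminus\overline D$.
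\vskip2pt
\noindent
The family of operators is stable under scaling. If $L_{D,\eps}u=f$ and $v=\Lambda^{-1}u(x_0+r\,\cdot)$ with $r,\Lambda>0$, then
\beq\label{sca}
L_{(D-x_0)/r,\,\eps/r}\,v = r^{ps}\Lambda^{1-p}f(x_0+r\,\cdot).
\eeq
A {\em model domain} is an open half-space or $\R^N$. For $0<\alpha<\alpha^*$, an {\em entire $\alpha$-solution} is an admissible $u$ which solves $L_{D,\eps}u=0$ in $\R^N$, for some model domain $D$ and some $\eps\ge0$, and satisfies
\[[u]_{\alpha,\eps} = \sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|_\eps^\alpha} < \infty.\]
We say that {\em $({\rm L}_\alpha)$ holds} if all entire $\alpha$-solutions are constant.

\subsection{Test functions and energy bounds}\label{ss21}

In model domains, smooth test functions suffice:

\begin{lemma}\label{den}
Let $D$ be a model domain and $u$ be admissible. If $\langle Lu,\varphi\rangle=0$ for all $\varphi\in C^\infty_c(\R^N)$, then the same holds for all test functions.
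\end{lemma}
\begin{proof}
Let $e$ be the inner normal of $D$, or any unit vector if $D=\R^N$. Fix a mollifier $\rho$ supported in $B_1\cap\{z\cdot e>0\}$. Given a test function $\varphi$, set
\[\varphi_h(x)=\int\varphi(x+hz)\rho(z)\,dz, \qquad G=\chi_D\,\delta\varphi\,K_\eps^{1/p}\in L^p(\R^{2N}).\]
Since $\chi_D(x+hz,y+hz)\ge\chi_D(x,y)$ for $z$ in the support of $\rho$, we have
\[\chi_D\,\delta\varphi_h\,K_\eps^{1/p} = \chi_D\int G(x+hz,y+hz)\rho(z)\,dz \to G \quad \text{in $L^p(\R^{2N})$ as $h\to0^+$.}\]
Also, $\varphi_h\to\varphi$ in $L^1(\R^N)$, with supports in a fixed ball $B_R$. We pass to the limit in $\langle Lu,\varphi_h\rangle=0$, using the first convergence in $B_{2R}\times B_{2R}$ and the second in its complement.
\end{proof}

\begin{lemma}\label{cac}
{\rm (Caccioppoli inequality)} Let $R\ge1$, and let $u$ be admissible with $Lu=f$ in $B_{2R}$ and $|u(x)|\le M(1+|x|)^\alpha$, where $0<\alpha<\alpha^*$. Then, with $C$ depending only on $N,p,R$,
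\[E_\eps(u;B_R) \le C\Big(\frac{1}{1-s}+\frac{1}{ps-\alpha(p-1)}\Big)M^p+CM\|f\|_{L^1(B_{2R})}.\]
\end{lemma}
\begin{proof}
Test the equation with $\eta^pu$, where $\eta\in C_c^\infty(B_{3R/2})$, $0\le\eta\le1$, and $\eta=1$ in $B_R$. If $\eta(x)\ge\eta(y)$, we write $\delta(\eta^pu)=\eta(x)^p\delta u+u(y)\,\delta(\eta^p)$, and Young's inequality gives
\[J(\delta u)\,\delta(\eta^pu) \ge \tfrac12\eta(x)^p|\delta u|^p-C|u(y)|^p|\delta\eta|^p.\]
We use this inequality and its symmetric counterpart in $B_{2R}\times B_{2R}$. For $x\in B_{3R/2}$ and $y\notin B_{2R}$ we use $|J(\delta u)\,\delta(\eta^pu)|\le CM^p|y|^{\alpha(p-1)}$. Since $K_\eps\le K_0$, integration yields the conclusion.
\end{proof}

\subsection{Compactness}\label{ss22}

For $\eps>0$, solutions may jump across $\partial D$. On each side, however, formula \eqref{poi} controls their increments:

\begin{lemma}\label{sid}
Let $x,x'$ lie both in $D$ or both in $D^c$, and assume
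\[\ell = \inf\big\{|x-y|_\eps:\,\chi_D(x,y)=1\big\} > 0, \qquad |x-x'| \le \frac{\ell}{2}.\]
Let $0<\alpha<\alpha^*$, and suppose that $|u(x)-u(y)|+|u(x')-u(y)|\le M|x-y|_\eps^\alpha$ whenever $\chi_D(x,y)=1$.
\begin{enumroman}
\item\label{sid1} If $Lu(x)=Lu(x')=0$, then $|u(x)-u(x')|\le CM\ell^{\alpha-1}|x-x'|$, with $C$ depending on $N,p,s$.
\item\label{sid2} If $x,x'\in D$ and $0<\eps_0\le\eps\le1$, then, with $C$ depending also on $M$ and $\eps_0$,
\[|u(x)-u(x')| \le C|x-x'|+C|Lu(x)-Lu(x')|^\frac{1}{\max\{1,p-1\}}.\]
\end{enumroman}
\end{lemma}
\begin{proof}
Changing the sign of $u$ if necessary, we may assume $t=u(x')-u(x)>0$. Set
\[m(y)=|u(x)-u(y)|+|u(x')-u(y)|\ge t, \qquad I=\int\chi_D(x,y)\,m(y)^{p-2}K_\eps(x-y)\,dy\in(0,\infty).\]
The functions $\chi_D(x,\cdot)$ and $\chi_D(x',\cdot)$ coincide. Where they equal $1$, we have
\[|K_\eps(x'-y)-K_\eps(x-y)| \le C\frac{|x-x'|}{|x-y|_\eps}K_\eps(x-y), \qquad \frac{m(y)}{|x-y|_\eps}\le M\ell^{\alpha-1}.\]
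Subtracting the expressions \eqref{poi} at the two points and using \eqref{el1}, we obtain
\[Lu(x')-Lu(x) \ge \big(ct-CM\ell^{\alpha-1}|x-x'|\big)I,\]
which proves \ref{sid1}. In case \ref{sid2}, integration over $B_1(x)$ gives $I\ge c\,t^{(p-2)_+}$. So either $t\le C|x-x'|$, or $Lu(x')-Lu(x)\ge c\,t^{\max\{1,p-1\}}$.
\end{proof}

\noindent
In particular, an entire $\alpha$-solution with $\eps>0$ is Lipschitz continuous in $D$ and in $D^c$.
\vskip2pt
\noindent
We write $D_j\to D$ if every compact subset of $D$ lies in $D_j$, and every compact subset of $\R^N\setminus\overline D$ lies in $D_j^c$, for all large $j$. Note that any sequence of half-spaces has a subsequence along which either $\dist(0,D_j)\to\infty$ or $D_j$ converges to a model domain.

\begin{lemma}\label{com}
{\rm (Compactness)} Let $0<\alpha<\alpha^*$, $\kappa_j\to0$, $R_j\to\infty$, and $\eps_j\to\eps$ in $[0,1]$. Let $u_j$ be admissible solutions of $L_{D_j,\eps_j}u_j=f_j$ in $B_{R_j}$, with $u_j(0)=0$ and
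\beq\label{com0}
|u_j(x)-u_j(y)| \le 2\max\big\{|x-y|_{\eps_j}^{\alpha-\kappa_j},\,|x-y|_{\eps_j}^{\alpha+\kappa_j}\big\} \qquad (x\in B_{R_j},\ y\in\R^N).
\eeq
Assume that $f_j\to0$ in $L^1_{\rm loc}(\R^N)$, and uniformly if $\eps>0$.
\begin{enumroman}
\item\label{com1} If $\dist(0,D_j)\to\infty$, then $u_j\to0$ locally uniformly.
\item\label{com2} If $D_j\to D$, a model domain, then a subsequence converges to an entire $\alpha$-solution $u$ for $L_{D,\eps}$, in the following sense. Whenever $x_j\to x$ with $x_j\in D_j$ (respectively, $x_j\in D_j^c$) along a further subsequence, $u_j(x_j)$ tends to the limit of $u$ at $x$ from within $D$ (respectively, $D^c$).
\end{enumroman}
In case \ref{com2}, the convergence is locally uniform if $\eps=0$. If $u$ is constant, then $u_j\to0$ locally uniformly along the subsequence, for any $\eps$.
\end{lemma}
\begin{proof}
Fix $\alpha'\in(\alpha,\alpha^*)$. Assertion \ref{com1} follows from Lemma \ref{sid} \ref{sid1} with exponent $\alpha'$ and $x=0$, because $\ell\to\infty$.
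\vskip2pt
\noindent
We turn to \ref{com2}. If $\eps=0$, then $(u_j)$ is asymptotically equicontinuous by \eqref{com0}, and the Ascoli--Arzel\`a argument gives a locally uniform limit $u$. If $\eps>0$, then Lemma \ref{sid} with exponent $\alpha'$ gives
\[|u_j(x)-u_j(x')| \le C|x-x'|+o(1),\]
uniformly for $x,x'\in B_{R_j}$ lying both in $D_j$ or both in $D_j^c$, with $|x-x'|\le\eps/4$. So a subsequence converges locally uniformly in $\R^N\setminus\partial D$ to a function $u$ which is Lipschitz on each side of $\partial D$. We extend $u$ by continuity to $D^c$, and the same estimate gives the stated convergence of $u_j(x_j)$. In both cases $[u]_{\alpha,\eps}\le2$.
\vskip2pt
\noindent
By Lemma \ref{cac}, the energies $E_{\eps_j}(u_j;B_R)$ are bounded for each $R$. Hence $u$ is admissible, by Fatou's lemma. Moreover, the functions $\chi_{D_j}J(\delta u_j)K_{\eps_j}^{1/p'}$ are bounded in $L^{p'}(B_R\times B_R)$ and converge a.e., so they converge weakly. For $\varphi\in C_c^\infty(B_{R/2})$, the functions $\delta\varphi\,K_{\eps_j}^{1/p}$ converge strongly in $L^p(B_R\times B_R)$. Outside $B_R\times B_R$ we use dominated convergence, since $|u_j(y)|\le C(1+|y|)^{\alpha'}$. Therefore $\langle Lu,\varphi\rangle=0$, and Lemma \ref{den} extends this to all test functions. If $\eps>0$, then $Lu$ is continuous in $D$ and in $D^c$, so it vanishes everywhere.
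\vskip2pt
\noindent
The last assertions follow from the convergence in \ref{com2} and from $u_j(0)=0$.
\end{proof}

\section{Regularized problems}\label{sec3}

\noindent
In this section we take the Liouville property as a hypothesis and draw two consequences from it.

\subsection{Uniform estimates}\label{ss31}

We call an open set $D$ {\em $\sigma$-flat} if for all $\bar x\in\partial D$ and $0<r\le1$ there is a unit vector $e$ such that
\beq\label{fla}
\big\{x\in B_r(\bar x):\,(x-\bar x)\cdot e>\sigma r\big\} \subseteq D\cap B_r(\bar x) \subseteq \big\{x:\,(x-\bar x)\cdot e>-\sigma r\big\}.
\eeq
Model domains are $\sigma$-flat for every $\sigma>0$. Given $\sigma>0$, a bounded $C^1$ set becomes $\sigma$-flat after a sufficiently large dilation.

\begin{proposition}\label{uni}
Let $1\le q\le\infty$, $0<\alpha<\alpha^*$, $\alpha\le\alpha_q$, and assume $({\rm L}_\alpha)$. Then there exist $\sigma,C>0$, depending on $N,p,s,q,\alpha$, with the following property. If $D$ is $\sigma$-flat, $0<\eps\le1$, $L_{D,\eps}u=f$ in $B_1$, and
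\[|u(x)|\le(1+|x|)^\alpha \ \text{ in $\R^N$}, \qquad \|f\|_{L^q(B_1)}\le1, \qquad |f|\le\eps^{-\frac Nq} \ \text{ in $B_1$},\]
then $|u(x)-u(y)|\le C|x-y|_\eps^\alpha$ for all $x\in B_{1/2}$, $y\in\R^N$.
\end{proposition}
\begin{proof}
Suppose not. Then there are $D_j,\eps_j,u_j,f_j$ as above, with flatness $\sigma_j\to0$, such that
\[S_j = \sup_{x\in B_1,\,y\in\R^N}(1-|x|)^\alpha\frac{|u_j(x)-u_j(y)|}{|x-y|_{\eps_j}^\alpha} \to \infty.\]
For $x\in B_1$ we have $|u_j(x)-u_j(y)|\le4+|x-y|^\alpha$. Since $\eps_j>0$, each $S_j$ is finite. Choose $x_j,y_j$ at which the quotient is at least $S_j/2$, and set
\[d_j=1-|x_j|, \qquad r_j=|x_j-y_j|_{\eps_j}, \qquad \Lambda_j=S_j\Big(\frac{r_j}{d_j}\Big)^\alpha, \qquad v_j=\frac{u_j(x_j+r_j\,\cdot)-u_j(x_j)}{\Lambda_j}.\]
From $S_j/2\le4(d_j/r_j)^\alpha+1$ we get $R_j:=d_j/2r_j\to\infty$, and hence $r_j\to0$. The functions $v_j$ satisfy \eqref{com0} with $\kappa_j=0$ and with parameter $\eps_j'=\eps_j/r_j\le1$, which we may assume to converge. Also,
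\beq\label{uni1}
\sup_{\overline B_1}|v_j| \ge \frac12.
\eeq
By \eqref{sca}, we have $L_{D_j',\eps_j'}v_j=g_j$ in $B_{R_j}$, where $D_j'=(D_j-x_j)/r_j$. Since $\Lambda_j\ge S_jr_j^\alpha$ and $\alpha(p-1)\le ps-N/q$,
\[\|g_j\|_{L^q(B_{R_j})} \le S_j^{1-p}, \qquad |g_j| \le S_j^{1-p}(\eps_j')^{-\frac Nq}.\]
So the reactions satisfy the hypothesis of Lemma \ref{com}.
\vskip2pt
\noindent
It remains to examine the domains, along a subsequence. If $\dist(0,\partial D_j')\to\infty$, then either $D_j'\to\R^N$ or $\dist(0,D_j')\to\infty$. Otherwise, there is a convergent sequence of points of $\partial D_j'$. At these points we use the rescaled form of \eqref{fla} with radius $\rho_j=\min\{\sigma_j^{-1/2},r_j^{-1}\}$. As $\rho_j\to\infty$ and $\sigma_j\rho_j\to0$, a subsequence of $(D_j')$ converges to a half-space.
\vskip2pt
\noindent
In every case, Lemma \ref{com} and $({\rm L}_\alpha)$ give $v_j\to0$ locally uniformly along a subsequence. This contradicts \eqref{uni1}.
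\end{proof}

\subsection{Solutions with controlled growth}\label{ss32}

By approximation, Proposition \ref{uni} passes to the singular kernel. This allows us to replace the global H\"older condition with a growth condition:

\begin{lemma}\label{gro}
Let $0<\alpha<\beta<\alpha^*$, and assume $({\rm L}_\beta)$. Let $D$ be a model domain, $\eps\ge0$, and let $u$ be an admissible solution of $L_{D,\eps}u=0$ in $\R^N$ with $|u(x)|\le C(1+|x|)^\alpha$. Then $u$ is a.e.\ constant. In particular, $({\rm L}_\alpha)$ holds.
\end{lemma}
\begin{proof}
We may assume $|u(x)|\le(1+|x|)^\alpha$, and $0\in\partial D$ if $D$ is a half-space. We claim that any such solution with $\eps\le1$ satisfies
\beq\label{gro1}
|u(x)-u(y)| \le C|x-y|_\eps^\beta \qquad \text{for a.e.\ $x,y\in B_{1/2}$,}
\eeq
with $C$ independent of $u$ and $\eps$. Applied to $R^{-\alpha}u(R\,\cdot)$, this gives $|\delta u|\le CR^{\alpha-\beta}|x-y|_\eps^\beta$ in $B_{R/2}\times B_{R/2}$, and the lemma follows as $R\to\infty$.
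\vskip2pt
\noindent
For $\eps>0$, \eqref{gro1} is contained in Proposition \ref{uni} with $q=\infty$. So let $\eps=0$. We extend every $v\in L^p(B_1)$ by $u$ outside $B_1$, and for $0\le t\le1$ we set $F_t(v)=E_t(v;B_2)+T_t(v)$, where
\[T_t(v) = 2\int_{B_1}\int_{B_2^c}\chi_D(x,y)\big(|v(x)-u(y)|^p-|u(y)|^p\big)K_t(x-y)\,dy\,dx.\]
For $t>0$, the functional $F_t$ is convex and continuous in $L^p(B_1)$. It is also coercive, because the pairs in $B_1\times(D\cap B_2\setminus B_1)$ control $\|v\|^p_{L^p(B_1)}$, while $T_t(v)\ge-C\|v\|_{L^1(B_1)}$. A minimizer $v_t$ solves $L_{D,t}v_t=0$ a.e.\ in $B_1$.
\vskip2pt
\noindent
Choose $M\ge3$, independent of $t$ and $u$, so large that for all $x\in B_1$
\[\int_{B_2^c}\chi_D(x,y)J\big(M-(1+|y|)^\alpha\big)K_t(x-y)\,dy > 0.\]
Test the equation with $(v_t-M)_+$, restricted to $B_1$. The contribution of $B_2\times B_2$ is nonnegative, and the remaining one is positive unless $v_t\le M$ a.e.\ in $B_1$. Arguing in the same way on $-v_t$, we get $|v_t|\le M$ a.e.\ in $B_1$. After a change on a null set the equation holds at every point of $B_1$, and then so does this bound. Proposition \ref{uni}, applied to $v_t/M$, yields
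\beq\label{gro2}
|v_t(x)-v_t(y)| \le C|x-y|_t^\beta \qquad (x,y\in B_{1/2}).
\eeq
Along a sequence $t\to0$ we have $v_t\rightharpoonup v$ in $L^p(B_1)$, with $|v|\le M$. The kernels $K_t$ increase to $K_0$, and $T_t\to T_0$ uniformly on $\{|v|\le M\}$. So, for fixed $t'>0$ and $t\to0$,
\[E_{t'}(v_t;B_2)+T_0(v_t) \le F_t(v_t)+o(1) \le F_t(u)+o(1) \le F_0(u)+o(1).\]
By weak lower semicontinuity, and then by monotone convergence as $t'\to0$, we find $F_0(v)\le F_0(u)$. Hence $v-u$ is a test function, and the equation for $u$ gives
\[\iint\big(|\delta v|^p-|\delta u|^p-pJ(\delta u)\,\delta(v-u)\big)\,d\mu = F_0(v)-F_0(u) \le 0.\]
Strict convexity forces $v=u$ a.e. Thus \eqref{gro1} follows from \eqref{gro2}.
\end{proof}

\section{Liouville theorems}\label{sec4}

\noindent
In this section we prove Theorem \ref{lio}. We first reduce to one dimension, then treat the exponent $s$, and finally pass to the other exponents.

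\subsection{Reduction to one dimension}\label{ss41}

The following strong comparison principle holds up to and across $\partial D$:

\begin{lemma}\label{scp}
{\rm (Strong comparison)} Let $s\le\alpha<\alpha^*$, and let $u\le v$ be entire $\alpha$-solutions for the same operator $L_{D,\eps}$. Then either $u\equiv v$, or $v-u$ has a positive infimum on every ball.
\end{lemma}
\begin{proof}
Set $w=v-u$ and $I=J(\delta v)-J(\delta u)$, so that $I$ has the sign of $\delta w$. Assume $w\not\equiv0$. If $w$ vanished in $D$, then for any nonnegative $\varphi\in C_c^\infty(D)\setminus\{0\}$ we would have
\[0 = \iint I\,\delta\varphi\,d\mu = 2\int_D\int_{D^c}I\,\varphi(x)K_\eps(x-y)\,dy\,dx < 0.\]
So there are a ball $A\subset D$ and $\kappa>0$ such that $w\ge2\kappa$ in $A$.
\vskip2pt
\noindent
Fix $R>0$ and $\eta\in C^\infty_c(B_{2R})$ with $0\le\eta\le1$ and $\eta=1$ in $B_R$. For $t>0$ and $m>2$ set
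\[\nu=\min\{1,p-1\}, \qquad \theta=\frac{\nu}{1+\nu}, \qquad W=w+t, \qquad g=\frac{\eta}{W^\theta}.\]
The constants below do not depend on $t$. We test both equations with $g^m$. By symmetry,
\beq\label{scp1}
\iint_{\{w(x)<w(y)\}}|I|\,\big(g(x)^m-g(y)^m\big)\,d\mu = 0.
\eeq
We estimate the negative and the positive part of the integrand separately.
\begin{itemize}[leftmargin=1cm]
\item[$(a)$] Let $w(x)<w(y)$ and $g(x)<g(y)$. Then $\eta(x)/\eta(y)<(W(x)/W(y))^\theta<1$, whence
\[|\delta w| \le \frac{W(y)}{\theta}\,\frac{|\delta\eta|}{\eta(y)}, \qquad g(y)^m-g(x)^m \le m\,g(y)^m\frac{|\delta\eta|}{\eta(y)}.\]
By \eqref{el1} we have $|I|\le C|\delta w|^\nu|x-y|_\eps^{\alpha(p-2)_+}$. Since $W^\nu/\eta^{1+\nu}=g^{-1-\nu}$, it follows that
\[|I|\,\big(g(y)^m-g(x)^m\big) \le C\,g(y)^{m-1-\nu}\min\{1,|x-y|\}^{1+\nu}\,|x-y|_\eps^{\alpha(p-2)_+}.\]
The factor depending on $x-y$ is integrable against $K_\eps$. At infinity this follows from $\alpha<p's$. At the origin it follows from $p>ps$ if $p\le2$, and from $2+\alpha(p-2)\ge2+s(p-2)>ps$ if $p>2$. So these pairs contribute at most $C\int g^{m-1-\nu}\,dx$ in absolute value.
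\item[$(b)$] Let $y\in A$ and $g(x)\ge2\kappa^{-\theta}$. Then $x\in B_{2R}$, $w(x)\le\kappa$, and $g(y)\le g(x)/2$. We have $\kappa\le|\delta w|\le|\delta u|+|\delta v|\le C$, so $|I|\ge c$ by \eqref{el1}. Moreover $\chi_DK_\eps\ge c$, because $A\subset D$. So these pairs contribute at least $c\int_{\{g\ge2\kappa^{-\theta}\}}g^m\,dx$.
\end{itemize}
From \eqref{scp1} we now get
\[\int_{B_{2R}}g^m\,dx\le C+C\int_{B_{2R}}g^{m-1-\nu}\,dx,\]
and Young's inequality gives $\int g^m\,dx\le C$. Letting $t\to0$, we see that $w^{-\theta m}\in L^1(B_R)$ for all $m$ and $R$.
\vskip2pt
\noindent
Recall that $w$ is locally $\alpha$-H\"older continuous on each side of $\partial D$, up to $\partial D$. If its infimum on some ball were $0$, we would have $w(x)\le C|x-x_0|^\alpha$ in a half-ball centered at some point $x_0$. For $\alpha\theta m\ge N$, this contradicts the integrability just proved.
\end{proof}

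\begin{lemma}\label{sli}
{\rm (Sliding)} Let $s\le\alpha<\alpha^*$, and let $u$ be an entire $\alpha$-solution for $L_{D,\eps}$.
\begin{enumroman}
\item\label{sli1} If $D=\R^N$, then $u$ is constant.
\item\label{sli2} If $D=\{x_N>0\}$, then $u(x)=U(x_N)$, where $U$ is an entire $\alpha$-solution for $L_{(0,\infty),\eps}$ in dimension one.
\item\label{sli3} If $u$ is constant in $D^c$, then $u$ is constant.
\end{enumroman}
\end{lemma}
\begin{proof}
We claim that $u(\cdot+h)=u$ whenever $D+h=D$. The number $M=\sup\,(u(\cdot+h)-u)$ is finite. Suppose that $M>0$, choose $x_j$ with $u(x_j+h)-u(x_j)\to M$, and set
\[u_j=u(x_j+\cdot)-u(x_j), \qquad D_j=D-x_j.\]
Up to a multiplicative constant, Lemma \ref{com} applies. Its first case is excluded by $u_j(h)\to M$. So a subsequence converges to an entire $\alpha$-solution $\bar u$, in a model domain which is invariant under translation by $h$.
\vskip2pt
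\noindent
We have $\bar u(\cdot+h)\le\bar u+M$. The points $0$ and $h$ lie both in $D_j$ or both in $D_j^c$, so the difference of these two solutions has infimum $0$ in $B_1$. By Lemma \ref{scp} they coincide. Then $\bar u(kh)-\bar u(0)=kM$ for all integers $k$, which contradicts $\alpha<1$. Thus $M\le0$, and the same argument for $-u$ proves the claim.
\vskip2pt
\noindent
The claim gives \ref{sli1}, and also $u(x)=U(x_N)$ in \ref{sli2}. For $N\ge2$ we have
\[\int_{\R^{N-1}}K_\eps(z',t)\,dz' = c\,|t|_\eps^{-1-ps},\]
and for bounded $t$ the integral over $\{|z'|<1\}$ is comparable to the full one. Hence $U$ has locally finite energy. Test the equation for $u$ with a product $\psi(x')\varphi(x_N)$ of smooth compactly supported functions, where $\int\psi\,dx'=1$. Writing $y=x+z$ and integrating first in $x'$ and then in $z'$, we obtain $\langle LU,\varphi\rangle=0$. This proves \ref{sli2}, by Lemma \ref{den} and, for $\eps>0$, by continuity on each side of the origin.
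\vskip2pt
\noindent
In case \ref{sli3} we have $\delta u=0$ in $D^c\times D^c$. Therefore $u$ is also an entire $\alpha$-solution for $L_{\R^N,\eps}$, and \ref{sli1} applies.
\end{proof}

\subsection{A Rellich type inequality}\label{ss42}

The next estimate uses the specific form of the Neumann energy. We denote by $u(0^+)$ the right limit of $u$ at the origin.

\begin{lemma}\label{rel}
Let $N=1$, $D=(0,\infty)$, $0\le\eps\le1$, and let $u$ be an entire $s$-solution for $L_{D,\eps}$ with $u(0^+)=0$. If $|u(x)|\le M(1+|x|)^\alpha$ with $0<\alpha<\alpha^*$, then, with $C$ depending on $p,s,\alpha$,
\[\int_{-1}^0|u(y)|^pK_\eps(y)\,dy \le CM^p.\]
\end{lemma}
\begin{proof}
Fix $\eta\in C_c^\infty(B_3)$ with $\eta=1$ in $B_2$. For small $h>0$, the map $\Phi(x)=x+h\eta(x)$ is an increasing diffeomorphism which fixes $B_3^c$ pointwise and sends $D$ onto $(h,\infty)$. Its inverse $\Psi$ satisfies $|\Psi(x)-x|+|\Psi'(x)-1|\le Ch$. Set
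\[v=u\circ\Phi, \qquad A_h=\int_0^h\int_{-1}^0|u(x)-u(y)|^pK_\eps(x-y)\,dy\,dx.\]
The function $\chi_{(h,\infty)}$ is at most $\chi_D$, and it vanishes in $(0,h)\times(-1,0)$. A change of variables therefore gives
\beq\label{rel1}
\begin{split}
E_\eps(v;B_4) &= \iint_{B_4\times B_4}\chi_{(h,\infty)}\,|\delta u|^pK_\eps(\Psi(x)-\Psi(y))\Psi'(x)\Psi'(y)\,dx\,dy \\
&\le (1+Ch)E_\eps(u;B_4)-2A_h.
\end{split}
\eeq
In particular, $v-u$ is a test function. By convexity,
\beq\label{rel2}
0 = p\,\langle Lu,v-u\rangle \le E_\eps(v;B_4)-E_\eps(u;B_4)+2\iint_{B_4\times B_4^c}\big(|\delta v|^p-|\delta u|^p\big)\,d\mu.
\eeq
To bound the last term, fix $y\in B_4^c$ and set $G(x)=|u(x)-u(y)|^p-|u(y)|^p$. Then $|G|\le CM^p|y|^{\alpha(p-1)}$ in $B_4$, and the integral in $x$ equals
\[\int_{B_4}G(x)\Big[\chi_D(\Psi(x),y)K_\eps(\Psi(x)-y)\Psi'(x)-\chi_D(x,y)K_\eps(x-y)\Big]\,dx.\]
The bracket is at most $C|y|^{-1-ps}$ in absolute value for $x\in[0,h]$, and at most $Ch|y|^{-1-ps}$ elsewhere. So the last term of \eqref{rel2} is at most $ChM^p$. Together with \eqref{rel1} and Lemma \ref{cac}, this yields
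\[\int_0^1\int_{-1}^0|u(h\xi)-u(y)|^pK_\eps(h\xi-y)\,dy\,d\xi = \frac{A_h}{h} \le CM^p.\]
We let $h\to0^+$ and apply Fatou's lemma.
\end{proof}

\begin{proposition}\label{cri}
Property $({\rm L}_\alpha)$ holds for all $0<\alpha\le s$, in every dimension.
\end{proposition}
\begin{proof}
By Lemma \ref{gro} it suffices to prove $({\rm L}_s)$. By Lemma \ref{sli} we need only consider an entire $s$-solution $u$ with $N=1$ and $D=(0,\infty)$. We may assume $u(0^+)=0$ and $[u]_{s,\eps}\le1$.
\vskip2pt
\noindent
For $R>\eps$, the function $u_R=R^{-s}u(R\,\cdot)$ is an entire $s$-solution with parameter $\eps/R$. It satisfies $[u_R]_{s,\eps/R}\le1$ and $|u_R(x)|\le(1+|x|)^s$. Fix $\alpha\in(s,\alpha^*)$. Lemma \ref{rel} gives
\beq\label{cri1}
\int_{-R}^0|u|^pK_\eps\,dy = \int_{-1}^0|u_R|^pK_{\eps/R}\,dy \le CM_R^p, \qquad M_R=\sup_{x\in\R}\frac{|u_R(x)|}{(1+|x|)^\alpha}\le1.
\eeq
Hence $|u|^pK_\eps$ is integrable in $(-\infty,0)$.
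\vskip2pt
\noindent
As $R\to\infty$ we have $u_R(0)\to0$. By Lemma \ref{com}, along a sequence $u_R$ converges locally uniformly to an entire $s$-solution $\bar u$ for $L_{D,0}$. For every $a>0$,
\[\int_{-\infty}^{-a}|\bar u|^pK_0\,dy \le \liminf_{R\to\infty}\int_{-\infty}^{-aR}|u|^pK_\eps\,dy = 0.\]
So $\bar u=0$ in $D^c$, and Lemma \ref{sli} \ref{sli3} gives $\bar u\equiv0$. Since $\alpha>s$, it follows that $M_R\to0$ along the same sequence. Returning to \eqref{cri1}, we find $u=0$ in $D^c$. A second application of Lemma \ref{sli} \ref{sli3} shows that $u\equiv0$.
\end{proof}

\subsection{Exponents above $s$}\label{ss43}

We can now cross the exponent $s$:

\begin{proposition}\label{all}
We have $\gamma>s$, and $({\rm L}_\alpha)$ holds for all $0<\alpha<\gamma$, in every dimension.
\end{proposition}
\begin{proof}
By Proposition \ref{cri}, the set $\mathcal A$ in \eqref{gam} is contained in $(s,\alpha^*)$. Suppose that $\gamma=s$. Then there are nonconstant entire $\alpha_j$-solutions $u_j$ on half-lines, with $\eps=0$ and $\alpha_j\to s$. After a translation, a dilation and a normalization, we may assume
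\[u_j(0)=0, \qquad [u_j]_{\alpha_j,0}=1, \qquad \sup_{\overline B_1}|u_j|\ge\frac12.\]
But Lemma \ref{com} and $({\rm L}_s)$ give $u_j\to0$ locally uniformly along a subsequence. This contradiction shows that $\gamma>s$.
\vskip2pt
\noindent
Now let $s<\alpha<\gamma$, and suppose that $u$ is a nonconstant entire $\alpha$-solution. By Lemma \ref{sli} we may assume $N=1$ and $D=(0,\infty)$. The definition of $\gamma$ excludes $\eps=0$, so after scaling $\eps=1$. Set
\[\omega(R)=\sup_{|x-y|\le R}|u(x)-u(y)|>0, \qquad \beta=\limsup_{R\to\infty}\frac{\log\omega(R)}{\log R}\le\alpha.\]
By Lemma \ref{gro} and $({\rm L}_s)$, we have $\beta\ge s$.
\vskip2pt
\noindent
We select scales at which $\omega$ behaves like a power. This is the classical device of P\'olya peaks, which we use in the form of \cite[Lemma 2.3]{LO}. For $t\ge0$ set $F(t)=\log\omega(e^t)-\beta t$, and choose $T_j\ge j^2$ with $F(T_j)\ge-T_j/2j$. The function $F(t)-|t-T_j|/j$ is bounded above; let $t_j\ge0$ be a point where it is within $\log2$ of its supremum. This supremum is at least $-T_j/2j$, while on a bounded interval the function is at most $C-T_j/j$. Hence $\rho_j=e^{t_j}\to\infty$. Moreover $F(t)\le F(t_j)+|t-t_j|/j+\log2$ for all $t\ge0$, that is,
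\[\omega(\lambda\rho_j) \le 2\,\omega(\rho_j)\max\big\{\lambda^{\beta-\frac1j},\lambda^{\beta+\frac1j}\big\} \qquad \text{for all $\lambda\ge1/\rho_j$.}\]
Choose $x_j$ so that the functions
\[v_j=\frac{u(x_j+\rho_j\,\cdot)-u(x_j)}{\omega(\rho_j)}\]
satisfy $\sup_{\overline B_1}|v_j|\ge1/2$. They fulfil \eqref{com0} with exponent $\beta$, $\kappa_j=1/j$, and $\eps_j=1/\rho_j\to0$. Any limit provided by Lemma \ref{com} is an entire $\beta$-solution with $\eps=0$. It is constant, by Lemma \ref{sli} \ref{sli1} if its domain is $\R$, and because $\beta<\gamma$ if its domain is a half-line. So $v_j\to0$ locally uniformly along a subsequence, a contradiction.
\end{proof}

\noindent
For $s$ close to $1$, a direct energy argument excludes all the remaining exponents:

\begin{lemma}\label{one}
There exists $s_0\in(0,1)$, depending only on $p$, such that $\gamma=1$ for $s\ge s_0$.
\end{lemma}
\begin{proof}
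Let $s\ge s_1=\max\{2p-1,\,p+1\}/2p$. Then $ps-(p-1)\ge1/2$, $ps_1>1$, and $\alpha^*=1$. In this proof $c$ and $C$ depend only on $p$. Suppose that $\gamma<1$, so that there is a nonconstant entire $\alpha$-solution $u$ with $N=1$, $D=(0,\infty)$, $\eps=0$, $u(0)=0$, and $s<\alpha<1$.
\vskip2pt
\noindent
For $y<0$, the equation $Lu(y)=0$ and \eqref{el2} give
\[|u(y)|^{p-1} \le C|y|^{ps}\int_0^\infty\frac{|u(x)|^{p-1}}{(x+|y|)^{1+ps}}\,dx.\]
In particular $u\not\equiv0$ in $D$. After a dilation and a normalization, we have $|u(x)|\le x^\alpha$ in $D$ and $|u(1)|\ge1/2$. The last inequality then gives $|u(x)|\le C|x|^\alpha$ in $\R$, so by Lemma \ref{cac}
\beq\label{one1}
E_0(u;B_3) \le \frac{C}{1-s}.
\eeq
We first bound the energy in $(0,1)$ from below. Set $b=s_1-1/p$. By \eqref{one1} and the embedding $W^{s_1,p}(0,1)\hookrightarrow C^b([0,1])$, we have $[u]_{C^b([0,1])}\le C(1-s)^{-1/p}$. Hence, for $0<h\le h_0=c(1-s)^{1/pb}$,
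\[\Big|\int_0^{1-h}\frac{u(x+h)-u(x)}{h}\,dx\Big| = \Big|\frac1h\int_{1-h}^1u\,dx-\frac1h\int_0^hu\,dx\Big| \ge \frac14.\]
H\"older's inequality gives
\beq\label{one2}
E_0(u;(0,1)) \ge c\int_0^{h_0}h^{p(1-s)-1}\,dh \ge \frac{c}{1-s}.
\eeq
For an upper bound, let $1<R<2$. Define $\varphi=u-u(R)$ in $(-1,R)$ and $\varphi=0$ elsewhere. This is a test function, since $\alpha>s$ and the jump at $-1$ lies at positive distance from $D$. The equation gives
\[E_0(u;(-1,R)) \le 2\iint_{(-1,R)\times(-1,R)^c}|\delta u|^{p-1}|u(x)-u(R)|\,d\mu.\]
Fix $0<\theta<1$. The pairs with $|x-y|\ge\theta$ contribute at most a constant $C_\theta$, depending on $p$ and $\theta$. The other pairs with $\chi_D=1$ satisfy $0<x<R<y<x+\theta$, and for them we bound the integrand by $|\delta u|^p+|u(x)-u(R)|^p$.
\vskip2pt
\noindent
Now integrate in $R\in(1,2)$. In the first summand, for fixed $x,y$, the variable $R$ ranges in an interval of length less than $\theta$. In the second, we use
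\[\int_R^\infty K_0(x-y)\,dy\le\theta K_0(R-x) \qquad\text{for $0<R-x<\theta$.}\]
Recalling \eqref{one1} and \eqref{one2}, we arrive at
\[\frac{c}{1-s} \le E_0(u;(0,1)) \le C\theta\,E_0(u;B_3)+C_\theta \le \frac{C\theta}{1-s}+C_\theta.\]
Choosing $\theta$ small in terms of $p$, we conclude that $1-s\ge c$. This fails for $s$ close enough to $1$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{lio}.} Assertion \ref{lio1} is part of Proposition \ref{all}, and \ref{lio3} is Lemma \ref{one}. For \ref{lio2}, we may assume $\alpha>0$. Choose $\beta\in(\alpha,\gamma)$. Then $({\rm L}_\beta)$ holds by Proposition \ref{all}, and Lemma \ref{gro} gives the conclusion. \qed

\section{Global H\"older regularity}\label{sec5}

\noindent
We solve the regularized problems in $\Omega$, estimate their solutions uniformly, and let $\eps\to0$.
\vskip4pt
\noindent
{\em Proof of Theorem \ref{hol}.} By Proposition \ref{all}, property $({\rm L}_\alpha)$ holds. Let $\sigma$ be given by Proposition \ref{uni}. After a dilation we may assume that $\Omega$ is $\sigma$-flat. If $f=0$, then testing \eqref{wea} with truncations of $u$ shows that $u$ is constant. Otherwise, by homogeneity, we may assume $\|f\|_{L^q(\Omega)}=1$. Throughout the proof, $D=\Omega$.
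\vskip2pt
\noindent
For $0<\eps\le1$, truncate $f$ at the levels $\pm\eps^{-N/q}$, subtract the mean over $\Omega$, and extend by $0$. The resulting functions $f_\eps$ have zero mean and satisfy
\[\|f_\eps\|_{L^q(\Omega)}\le2, \qquad |f_\eps|\le2\eps^{-\frac Nq}, \qquad f_\eps\to f \ \text{ in $L^1(\Omega)$.}\]
For fixed $\eps$ and $x\in\Omega$, the kernel $K_\eps(x-y)$ is comparable to $(1+|y|)^{-N-ps}$. So $E_\eps(\cdot\,;\R^N)^{1/p}$ is an equivalent norm on the space of all $v\in L^p(\R^N,(1+|y|)^{-N-ps}dy)$ with zero mean in $\Omega$. The functional
\[v\mapsto\frac1pE_\eps(v;\R^N)-\int_\Omega f_\eps v\,dx\]
has a minimizer $u_\eps$ in this space, and it is unchanged when a constant is added to $v$. Hence $Lu_\eps=f_\eps$ a.e.\ in $\R^N$, and everywhere after a change on a null set. By \eqref{poi} and \eqref{el2}, $u_\eps$ is bounded in $\Omega$. By the equation in $\Omega^c$, its exterior values lie between $\inf_\Omega u_\eps$ and $\sup_\Omega u_\eps$. Therefore
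\[M_\eps := \sup_{\R^N}u_\eps-\inf_{\R^N}u_\eps = \sup_\Omega u_\eps-\inf_\Omega u_\eps < \infty.\]
For any $x_0\in\R^N$, we apply Proposition \ref{uni} to $(u_\eps(x_0+\cdot)-u_\eps(x_0))/(M_\eps+2^{1/(p-1)})$. This gives, with $C$ independent of $\eps$,
\beq\label{hol1}
|u_\eps(x)-u_\eps(y)| \le C(M_\eps+1)|x-y|_\eps^\alpha \qquad (x,y\in\R^N).
\eeq
Next we bound $M_\eps$. Testing with $u_\eps$, we have $E_\eps(u_\eps;\R^N)\le CM_\eps$. Let $\eps\le r\le1$ and $x,y\in\Omega$. We compare $u_\eps(x)$ and $u_\eps(y)$ with the means of $u_\eps$ in $\Omega\cap B_r(x)$ and $\Omega\cap B_r(y)$. The measures of these sets are bounded below in terms of $r$ and $\Omega$, and $K_\eps\ge c$ in $\Omega\times\Omega$. So \eqref{hol1} yields
\[M_\eps \le C(M_\eps+1)r^\alpha+C_rE_\eps(u_\eps;\Omega)^\frac1p \le C(M_\eps+1)r^\alpha+C_rM_\eps^\frac1p.\]
Fixing $r$ small, we obtain $M_\eps\le C$ for all $\eps\le r$.
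\vskip2pt
\noindent
By \eqref{hol1}, along a sequence $\eps\to0$ the functions $u_\eps$ converge locally uniformly to a bounded function $\bar u$ with $[\bar u]_{C^\alpha(\R^N)}\le C$. By Fatou's lemma, minimality, and $K_\eps\le K_0$, every bounded $v$ of finite energy satisfies
\[\frac1pE_0(\bar u;\R^N)-\int_\Omega f\bar u\,dx \le \frac1pE_0(v;\R^N)-\int_\Omega fv\,dx.\]
Hence $\bar u$ has finite energy and satisfies \eqref{wea}.
\vskip2pt
\noindent
Finally, let $u$ be any solution of \eqref{neu}, and let $\varphi_k$ be the truncation of $u-\bar u$ at the levels $\pm k$. Testing both equations with $\varphi_k$ gives
\[\iint\big(J(\delta u)-J(\delta\bar u)\big)\,\delta\varphi_k\,d\mu = 0.\]
The integrand is nonnegative, and it is positive wherever $\delta\varphi_k\ne0$. So every $\varphi_k$ is a.e.\ constant, and hence so is $u-\bar u$. Thus $u$ has a representative with $[u]_{C^\alpha(\R^N)}\le C$, as claimed. \qed

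\begin{thebibliography}{99}

\bibitem{AFR}
{\sc A.\ Audrito, J.-C.\ Felipe-Navarro, X.\ Ros-Oton},
The Neumann problem for the fractional Laplacian: regularity up to the boundary,
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci.} {\bf 24} (2023).

\bibitem{BMPS}
{\sc B.\ Barrios, L.\ Montoro, I.\ Peral, F.\ Soria},
Neumann conditions for the higher order $s$-fractional Laplacian $(-\Delta)^su$ with $s>1$,
{\em Nonlinear Anal.} {\bf 193} (2020).

\bibitem{BLN}
{\sc J.P.\ Borthagaray, W.\ Li, R.H.\ Nochetto},
Quasi-linear fractional-order operators in Lipschitz domains,
{\em SIAM J. Math. Anal.} {\bf 56} (2024).

\bibitem{BLS}
{\sc L.\ Brasco, E.\ Lindgren, A.\ Schikorra},
Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case,
{\em Adv. Math.} {\bf 338} (2018).

\bibitem{DCKP}
{\sc A.\ Di Castro, T.\ Kuusi, G.\ Palatucci},
Local behavior of fractional $p$-minimizers,
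{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016).

\bibitem{DRV}
{\sc S.\ Dipierro, X.\ Ros-Oton, E.\ Valdinoci},
Nonlocal problems with Neumann boundary conditions,
{\em Rev. Mat. Iberoam.} {\bf 33} (2017).

\bibitem{DRVW}
{\sc S.\ Dipierro, X.\ Ros-Oton, E.\ Valdinoci, M.\ Weidner},
The Neumann problem for the fractional Laplacian: optimal regularity in 1D,
preprint (2025).

\bibitem{GL}
{\sc P.\ Garain, E.\ Lindgren},
Higher H\"older regularity for the fractional $p$-Laplace equation in the subquadratic case,
{\em Math. Ann.} {\bf 390} (2024).

\bibitem{IM}
{\sc A.\ Iannizzotto, S.\ Mosconi},
Fine boundary regularity for the singular fractional $p$-Laplacian,
{\em J. Differential Equations} {\bf 412} (2024).

\bibitem{IM1}
{\sc A.\ Iannizzotto, S.\ Mosconi},
On boundary regularity for the fractional $p$-Laplacian with unbounded reactions,
arXiv:2607.28436.

\bibitem{IMS}
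{\sc A.\ Iannizzotto, S.\ Mosconi, M.\ Squassina},
Global H\"older regularity for the fractional $p$-Laplacian,
{\em Rev. Mat. Iberoam.} {\bf 32} (2016).

\bibitem{IMS1}
{\sc A.\ Iannizzotto, S.\ Mosconi, M.\ Squassina},
Fine boundary regularity for the degenerate fractional $p$-Laplacian,
{\em J. Funct. Anal.} {\bf 279} (2020).

\bibitem{LO}
{\sc T.\ Lee, J.\ Oh},
Proof of the $C^{p'}$-regularity conjecture,
arXiv:2612.21067.

\bibitem{MP}
{\sc D.\ Mugnai, E.\ Proietti Lippi},
Neumann fractional $p$-Laplacian: eigenvalues and existence results,
{\em Nonlinear Anal.} {\bf 188} (2019).

\bibitem{ROS}
{\sc X.\ Ros-Oton, J.\ Serra},
The Dirichlet problem for the fractional Laplacian: regularity up to the boundary,
{\em J. Math. Pures Appl.} {\bf 101} (2014).

\bibitem{Sa}
{\sc G.\ Savar\'e},
Regularity results for elliptic equations in Lipschitz domains,
{\em J. Funct. Anal.} {\bf 152} (1998).

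\bibitem{Se}
{\sc J.\ Serra},
Regularity for fully nonlinear nonlocal parabolic equations with rough kernels,
{\em Calc. Var. Partial Differential Equations} {\bf 54} (2015).

\bibitem{Si}
{\sc L.\ Simon},
Schauder estimates by scaling,
{\em Calc. Var. Partial Differential Equations} {\bf 5} (1997).

\bibitem{X}
{\sc Y.\ Xiao},
Sharp moduli of continuity for the fractional $p$-Laplacian,
arXiv:2611.41398.

\end{thebibliography}

\end{document}
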